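# The volume ratio of two convex bodies is at most $\sqrt n\,(\log n)^{1/4+o(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\operatorname{vr}(K,L)\le C\sqrt n\,(\log n\,\log\log n)^{1/4}$ for all convex bodies $K,L\subset\mathbb R^n$. The best previous bound was $C\sqrt{n\log n}$, which is the limit of the random rotation method. Following an idea of Saroglou, we regard the set of linear maps sending $L$ into $K$ as a Wulff shape. Its first variation lets us replace an inclusion by an inequality between averages.

## 1. Introduction

The volume ratio of convex bodies $K,L\subset\mathbb R^n$ is
$$\operatorname{vr}(K,L)=\inf\big\{(|K|/|TL|)^{1/n}:\ T\text{ affine and invertible},\ TL\subset K\big\}.$$
The problem is to determine how large it can be. The following results are known.

* Giannopoulos and Hartzoulaki [GH] proved in 2002 that $\operatorname{vr}(K,L)\le C\sqrt n\log n$.
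* Galicer, Merzbacher and Pinasco [GMP1], improving a result of Khrabrov, showed that every $K$ admits an $L$ with $\operatorname{vr}(K,L)\ge c\sqrt n$.
* In 2026 the same authors [GMP2] proved $\operatorname{vr}(K,L)\le C\sqrt{n\log n}$, using estimates of Bizeul–Klartag [BK] and Letwin [Le]. They note that the results of Bizeul [Bi] and Paouris–Pathak [PP] lead to the same bound. To my knowledge it is the best previous estimate.

Both upper bounds put $K$ and $L$ in good positions and apply a random rotation. This method loses a factor $\sqrt{\log n}$ already for the cube and the cross-polytope. The paper [GMP2] asks whether the logarithm can be removed, or whether the volume ratio can grow faster than $\sqrt n$.

**Theorem 1.** For $n\ge3$ and all convex bodies $K,L\subset\mathbb R^n$,
$$\operatorname{vr}(K,L)\le C\sqrt n\,(\log n\cdot\log\log n)^{1/4}.$$

Thus $\sqrt{n\log n}$ is not the order of the largest volume ratio. The theorem falls short of a full answer to the question in [GMP2]: I do not prove the bound $C\sqrt n$.

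Throughout, $c,C,\dots$ are positive absolute constants. We write $\ell=\log n$, $\gamma$ for standard Gaussian measure, and $G$ for a standard Gaussian vector. Matrices carry the Hilbert–Schmidt structure. Since the volume ratio is bounded in each dimension, we assume that $n$ is larger than an absolute constant.

Call an origin-symmetric convex body $A\subset\mathbb R^n$ *admissible* if $B_2^n\subset A$ and, for every $s\ge1$,
$$\mathbb E\operatorname{dist}(G,sA)^2\le ne^{-s^2},\qquad \gamma(sA)\ge\exp(-ne^{-s^2}).\tag{1}$$
For two symmetric bodies, put
$$\mathcal B(A,A')=\{T\in\mathbb R^{n\times n}:\ \langle x,Ty\rangle\le1\text{ for all }x\in A^\circ,\ y\in A'^\circ\}.$$
This is the set of linear maps sending $A'^\circ$ into $A$. Theorem 1 is deduced from the following estimate.

**Theorem 2.** If $A$ and $A'$ are admissible, then
$$\gamma\big(C(\ell\log\ell)^{1/4}\,\mathcal B(A,A')\big)\ge\exp(-Cn^2/\ell).$$

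**The idea taken from Saroglou.** In [Sa], Saroglou shows that an inclusion problem, about the largest symmetric body in $K$, is equivalent to a problem about surface area measures. He differentiates the volume of an intersection under Wulff perturbations of its constraints, and applies Minkowski's first inequality to the resulting measure. We apply this step, with Gaussian measure in place of volume, to the intersection $\mathcal B(A,A')$. It produces one probability measure on the constraints $(x,y)$, and the constraints then need to hold only on average.

The main new ingredient is Proposition 6, which treats an arbitrary measure on the polar of an admissible body. It approximates most of that measure using a subspace of small dimension and a convex hull of $n^{1+o(1)}$ vectors.

**Standard tools.** We use the following facts. Apart from the first, they can be found in [AGM].

* *Gaussian correlation* [Ro]: $\gamma(\bigcap D_i)\ge\prod\gamma(D_i)$ for finitely many closed symmetric convex sets $D_i$.
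* *Contraction* (Sudakov–Fernique): the width $w(X)=\mathbb E\sup_{x\in X}\langle G,x\rangle$ does not increase under $1$-Lipschitz maps.
* *Chevet's inequality*: if $X\subset aB_2^n$ and $Y\subset bB_2^n$ are symmetric and $\mathbf G$ is a standard Gaussian matrix, then $\mathbb E\sup_{X\times Y}\langle x,\mathbf Gy\rangle\le C(a\,w(Y)+b\,w(X))$.
* *Concentration*: $\mathbb P(f(G)\le\mathbb Ef(G)-a)\le e^{-a^2/2}$ for $1$-Lipschitz $f$ and $a\ge0$.
* *Bourgain–Milman*: $(|L||L^\circ|)^{1/n}\ge c/n$ for symmetric $L$.
* *Rogers–Shephard*: $|L-L|\le4^n|L|$.

## 2. From inclusion to averages

This is the Gaussian form of the variational step described above.

**Lemma 3.** Let $P=\{T\in\mathbb R^N:\langle T,v_i\rangle\le R,\ 1\le i\le m\}$ be bounded, where $R>0$. There is a probability vector $(\pi_i)$ such that every compact convex set $D$ with
$$\sum_i\pi_i\,h_D(v_i)\le R$$
satisfies $\gamma(D)\le\gamma(P)$. Here $h_D$ is the support function of $D$.

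*Proof.* For $h\in\mathbb R^m$ consider the Wulff shape $W(h)=\{T:\langle T,v_i\rangle\le h_i\text{ for all }i\}$, and put $f(h)=\log\gamma(W(h))$. Since $\gamma$ is log-concave, $f$ is concave. It is nondecreasing in each coordinate and finite near $h^0=(R,\dots,R)$, and $f(2h^0)>f(h^0)$.

Hence $f$ has a nonzero, nonnegative supergradient at $h^0$. Write it as $\lambda\pi$, with $\lambda>0$ and $\pi$ a probability vector. Since $D\subset W\big((h_D(v_i))_i\big)$,
$$\log\gamma(D)\le\log\gamma(P)+\lambda\sum_i\pi_i\big(h_D(v_i)-R\big)\le\log\gamma(P).\qquad\square$$

When the $v_i$ correspond to distinct facets, $\pi_i|v_i|$ is proportional to the Gaussian area of the $i$-th facet. The last display is then Minkowski's first inequality for $\gamma$.

## 3. Admissible positions

**Lemma 4.** Every origin-symmetric convex body has an admissible linear image $A$ with $|A|^{1/n}\le C$.

The proof uses Eldan's stochastic localization [El] in the manner of [EL] and [BK], and I claim no novelty for the method. A version of (1) with polynomial decay appears in [CS].

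*Proof.* By a theorem of Bobkov [Bo] (see also [CS, Proposition 2.1]), the body has a linear image $A_0$ of volume one such that $\mu=\gamma(\,\cdot\mid A_0)$ has covariance $\alpha I$, with $c\le\alpha\le1$. In particular $h_{A_0}(\theta)^2\ge\alpha$ for unit vectors $\theta$, so $\sqrt\alpha B_2^n\subset A_0$.

*Step 1: few eigenvalues become small.* Let $\mu_\tau$ be the stochastic localization of $\mu$, driven by a Brownian motion $W$. Its density with respect to $\mu$ is proportional to $e^{\langle b_\tau,x\rangle-\tau|x|^2/2}$ for a random vector $b_\tau$. Its mean $a_\tau\in A_0$ and covariance $\Sigma_\tau$ satisfy
$$da_\tau=\Sigma_\tau\,dW_\tau,\qquad d\Sigma_\tau=\sum_iH_i\,dW_{i,\tau}-\Sigma_\tau^2\,d\tau.$$
Here $H_i=\mathbb E[X_i\,X\otimes X]$, where $X+a_\tau$ has law $\mu_\tau$.

By the Brascamp–Lieb inequality, $\mu_\tau$ has Poincaré constant at most $1$, and so $\Sigma_\tau\preceq I$. For a unit vector $\theta$ put $H_\theta=\sum\theta_iH_i$. Then
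$$\|H_\theta\|_{HS}^2=\mathbb E\,\langle X,\theta\rangle\langle H_\theta X,X\rangle\le\big(\operatorname{Var}\langle H_\theta X,X\rangle\big)^{1/2}\le2\|H_\theta\|_{HS}.$$
By symmetry of the third moment tensor, $\sum_i|H_i\theta|^2=\|H_\theta\|_{HS}^2$. Therefore $\sum_iH_i^2\preceq4I$.

Let $\beta\ge1$. Itô's formula and the standard inequality $D^2(\operatorname{tr}e^M)[H,H]\le\operatorname{tr}(e^MH^2)$ give
$$\mathbb E\operatorname{tr}e^{\beta(\alpha I-\Sigma_\tau)}\le ne^{(\beta+2\beta^2)\tau}\le ne^{3\beta^2\tau}.$$
Let $P_\tau$ be the spectral projection of $\Sigma_\tau$ onto the eigenvalues at most $\alpha/2$. Fix $\tau_0\le\alpha/12$ and take $\beta=\alpha/(12\tau_0)$. We obtain
$$\mathbb E\operatorname{tr}P_\tau\le ne^{-\alpha^2/(48\tau_0)}\qquad(\tau\le\tau_0).$$

*Step 2: the distance estimate.* Put $\Gamma_\tau=\Sigma_\tau+\frac\alpha2P_\tau\succeq\frac\alpha2I$ and $f=\operatorname{dist}(\cdot,A_0)^2$. The function $u(\tau,x)=\mathbb Ef(x+\frac\alpha2\sqrt{\tau_0-\tau}\,G)$ is convex in $x$. Hence the process $u(\tau,\int_0^\tau\Gamma\,dW)$ has drift $\frac12\operatorname{tr}\big((\Gamma^2-\frac{\alpha^2}4I)D^2u\big)\ge0$. It follows that
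$$\mathbb Ef\Big(\frac\alpha2\sqrt{\tau_0}\,G\Big)\le\mathbb Ef\Big(a_{\tau_0}+\frac\alpha2\int_0^{\tau_0}P_\tau\,dW_\tau\Big)\le\frac{\alpha^2\tau_0}4\,ne^{-\alpha^2/(48\tau_0)}.$$
With $\sigma=2/(\alpha\sqrt{\tau_0})$, this says that $\mathbb E\operatorname{dist}(G,\sigma A_0)^2\le ne^{-\alpha^4\sigma^2/192}$ whenever $\sigma^2\ge48/\alpha^3$. So a dilate $A_1=C_1A_0$ contains $B_2^n$ and satisfies
$$\mathbb E\operatorname{dist}(G,sA_1)^2\le ne^{-2s^2}\qquad(s\ge1).$$

*Step 3: the measure estimate.* Fix $s\ge1$ and let $G_1,G_2,\dots$ be independent copies of $G$. Let $G_j-Z_j$ be the point of $s\sqrt j\,A_1$ nearest to $G_j$. Put $Z_0=0$ and $Y_j=G_j-\sqrt2Z_{j-1}$. With $C_2=\sum_{j\ge1}2^{-j/2}\sqrt j$, almost surely
$$\sum_{j\ge1}2^{-j/2}Y_j=\sum_{j\ge1}2^{-j/2}(G_j-Z_j)\in C_2sA_1.$$
The vectors $Y_1,\dots,Y_j$ determine $G_1,\dots,G_j$. By the chain rule, the relative entropy of the law of $(Y_j)$ with respect to that of $(G_j)$ equals
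$$\sum_j\mathbb E|Z_j|^2\le n\sum_je^{-2s^2j}\le ne^{-s^2}.$$
An event that is almost sure for the first law therefore has probability at least $\exp(-ne^{-s^2})$ for the second. Since $\sum2^{-j/2}G_j$ is standard Gaussian, $A=C_2A_1$ is admissible. $\square$

Taking $s=\sqrt\ell$ in (1) and using $B_2^n\subset A$, we see that every admissible $A$ satisfies
$$A^\circ\subset B_2^n,\qquad w(A^\circ)=\mathbb E\|G\|_A\le\sqrt\ell+1.\tag{2}$$

## 4. Inner products of independent vectors

The next lemma shows that if two independent copies of a vector are often strongly correlated, then the vector has a large conditional mean on some event. It is essential that the probability of this event contains only one factor $1/n$. The proof uses dependent random choice, a method surveyed in [FS].

**Lemma 5.** Let $t,M\ge2$ and $q>0$ satisfy $e^{q^2}\ge Mt^6$. Let $z$ be a finitely supported random vector in $\mathbb R^n$ such that

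1. $|z|\le t$ and $\mathbb E\,z\otimes z\preceq\frac MnI$;
2. $|\mathbb E[z\mid\mathcal E]|\le q/2$ for every event $\mathcal E$ with $\mathbb P(\mathcal E)\ge e^{-54t^2}/n$.

If $\tilde z$ is an independent copy of $z$, then
$$\mathbb P(\langle z,\tilde z\rangle\ge u)\le e^{-u}/n\qquad\text{for all }u\ge q^2.$$

*Proof.* Suppose the conclusion fails for some $u\ge q^2$. Then $1\le u\le t^2$. Let $\mu$ be the law of $z$. For $a,b$ in its support, put
$$N(a)=\{x:\langle a,x\rangle\ge u\},\qquad k(a,b)=\mu(N(a)\cap N(b)).$$
By Chebyshev's inequality,
$$\mu(N(a))\le Mt^2/n\le e^u/n.\tag{3}$$

*Step 1: a dense cluster.* Put $m(a)=\int_{N(a)}x\,d\mu(x)$. Our assumption gives $\mathbb E\langle z,m(z)\rangle\ge e^{-u}/n$. Applying Cauchy–Schwarz twice,
$$\frac{e^{-2u}}{n^2t^2}\le\mathbb E|m(z)|^2=\mathbb E\big[k(z,\tilde z)\langle z,\tilde z\rangle\big]\le\big(\mathbb E\,k(z,\tilde z)^2\big)^{1/2}\Big(\frac{Mt^2}n\Big)^{1/2}.$$
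Since $Mt^6\le e^u$, some $b$ in the support satisfies
$$\mathbb E\,k(z,b)^2\ge e^{-5u}/n^3.\tag{4}$$
By (3), we also have $k(z,b)\le e^u/n$ and $\mathbb E\,k(z,b)\le e^{2u}/n^2$.

Let $X$ be the set of support points $a$ with $k(a,b)\ge e^{-8u}/n$. Its complement contributes at most $e^{-6u}/n^3$ to (4). Consequently
$$\mu(X)\ge(e^{-5u}-e^{-6u})e^{-2u}/n\ge e^{-8u}/n.$$
Moreover, (3) gives $\mu(N(a)\mid N(b))\ge e^{-9u}$ for every $a\in X$.

*Step 2: sampling.* Let $j=\lceil4t^2/u\rceil$, so that $uj\le5t^2$. Draw $x_1,\dots,x_j$ independently from $\mu(\,\cdot\mid N(b))$, and let $\bar x$ be their average.

Fix $a\in X$. With probability at least $e^{-9uj}$, all the $x_i$ lie in $N(a)$, and then $\langle a,\bar x\rangle\ge u$. Conditionally on this event, the $x_i$ are independent with law $\mu(\,\cdot\mid N(a)\cap N(b))$. Since $k(a,b)\ge e^{-8t^2}/n$, hypothesis 2 shows that this law has mean of norm at most $q/2$. The conditional expectation of $|\bar x|^2$ is therefore at most
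$$q^2/4+t^2/j\le u/2.$$
So $|\bar x|\le\sqrt u$ with conditional probability at least $1/2$.

Integrating over $a\in X$, we find a realization $\bar x$ with $|\bar x|\le\sqrt u$ and
$$\mathbb P(\langle z,\bar x\rangle\ge u)\ge\frac{e^{-9uj-8u}}{2n}\ge\frac{e^{-54t^2}}n.$$
The conditional mean of $z$ on this event has norm at least $\sqrt u\ge q$. This contradicts hypothesis 2. $\square$

## 5. Measures on the polar of an admissible body

From now on $q=\sqrt{12\log\ell}$. We write $\operatorname{absconv}S$ for the convex hull of $S\cup(-S)\cup\{0\}$.

**Proposition 6.** Let $A$ be admissible, let $y$ be a finitely supported random vector in $A^\circ$, and let $2\le t\le\ell$. There are a subspace $F$ and a set $S$ of unit vectors with
$$\dim F\le n/\ell^2,\qquad\#S\le ne^{56t^2},$$
such that, with probability at least $1-\ell^{-12}$,
$$\operatorname{dist}\big(y,\ F+28\operatorname{absconv}S\big)\le7q/t.$$

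*Proof.* Put $M=2t^3\ell^2$ and $p=e^{-54t^2}/n$. Then $Mt^6\le\ell^{12}=e^{q^2}$.

*Step 1: construction of $F$ and $S$.* Given $F$ and $S$, let
$$U=\{x\in F^\perp:\ |x|\le t,\ |\langle x,\theta\rangle|\le q/4\text{ for all }\theta\in S\}.$$
Let $z=z(y)$ be the maximizer over $x\in U$ of $t^2\langle x,y\rangle-|x|^2/2$, and let $J$ be the expectation of the maximum. Since $0\in U$ and $|y|\le1$, we have $0\le J\le t^3$.

If we enlarge $F$ or $S$, then $U$ shrinks. By strong concavity, $J$ decreases by at least $\frac12\mathbb E|z-z_{\rm new}|^2$, where $z_{\rm new}$ is the new maximizer.

Start with $F=\{0\}$ and $S=\emptyset$, and perform the following operations for as long as one of them applies.

* If a unit vector $\theta$ has $\mathbb E\langle z,\theta\rangle^2>M/n$, replace $F$ by $F+\mathbb R\theta$. Then $z_{\rm new}\perp\theta$, so $J$ decreases by at least $M/(2n)$.
* If an event $\mathcal E$ has $\mathbb P(\mathcal E)\ge p$ and $|\mathbb E[z\mid\mathcal E]|>q/2$, add the direction $\theta$ of this mean to $S$. Then $\mathbb E[\langle z-z_{\rm new},\theta\rangle\mid\mathcal E]\ge q/4$, so $J$ decreases by at least $pq^2/32\ge p/32$.

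The process stops with
$$\dim F\le2t^3n/M=n/\ell^2,\qquad\#S\le32t^3/p\le ne^{56t^2}.$$
The final vector $z$ satisfies the hypotheses of Lemma 5.

*Step 2: a second moment estimate.* We claim that the event $\mathcal E=\{\langle y,z\rangle>6q\}$ has probability at most $e^{-q^2}$. The argument is a vector-valued form of the second moment method for Gaussian mixtures, familiar from detection theory [IS]. Define
$$v(g)=\mathbb E\big[\mathbf 1_{\mathcal E}\,y\,e^{\langle g,z\rangle/2-|z|^2/8}\big],\qquad g\in\mathbb R^n.$$
Write $G=\Pi+Z$, where $\Pi$ is the point of $2qA$ nearest to $G$. By symmetry $\mathbb EZ=0$, and (1) gives $\mathbb E|Z|^2\le ne^{-4q^2}$.

The exponential in $v$ is the density of $G+z/2$ with respect to $\gamma$. Also $\langle\Pi,y\rangle\le2q$, because $y\in A^\circ$. Hence
$$\mathbb E\langle G,v(G)\rangle=\tfrac12\mathbb E[\mathbf 1_{\mathcal E}\langle y,z\rangle]\ge3q\,\mathbb P(\mathcal E),\qquad\mathbb E\langle\Pi,v(G)\rangle\le2q\,\mathbb P(\mathcal E).$$
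Put $V=\mathbb E|v(G)-\mathbb Ev(G)|^2$. Subtracting the two estimates gives
$$q\,\mathbb P(\mathcal E)\le\mathbb E\langle Z,v(G)-\mathbb Ev(G)\rangle\le e^{-2q^2}\sqrt{nV}.\tag{5}$$

Let tildes denote an independent copy of $(y,z,\mathcal E)$, and put $\xi=\langle z,\tilde z\rangle$. Gaussian integration gives
$$V=\mathbb E\big[\mathbf 1_{\mathcal E}\mathbf 1_{\tilde{\mathcal E}}\langle y,\tilde y\rangle(e^{\xi/4}-1)\big].$$
Write $e^{\xi/4}-1=\xi/4+\rho(\xi)$. The bound $\mathbb E\,z\otimes z\preceq\frac MnI$ implies $|\mathbb E[\mathbf 1_{\mathcal E}y_iz]|^2\le\frac Mn\mathbb Ey_i^2$ for each coordinate $i$. So the linear term contributes
$$\tfrac14\big\|\mathbb E[\mathbf 1_{\mathcal E}\,y\otimes z]\big\|_{HS}^2\le M/n.$$
The remainder $\rho(\xi)$ is nonnegative. It is at most $e^{q^2/4}\xi^2$ when $\xi\le q^2$, and at most $e^{\xi/4}$ when $\xi>q^2$. Using $\mathbb E\xi^2\le Mt^2/n$ and Lemma 5,
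$$\mathbb E\rho(\xi)\le\frac{e^{q^2/4}Mt^2}n+\frac1n\sum_{i\ge0}e^{(q^2+i+1)/4}e^{-(q^2+i)}\le\frac{e^{5q^2/4}+1}n.$$
Since $|\langle y,\tilde y\rangle|\le1$, we obtain $nV\le3e^{5q^2/4}\le e^{2q^2}$. Now (5) gives $\mathbb P(\mathcal E)\le e^{-q^2}=\ell^{-12}$.

*Step 3: polarity.* The definition of $z$ gives $t^2h_U(y)-t^2/2\le t^2\langle z,y\rangle$. Outside $\mathcal E$ we therefore have $h_U(y)\le6q+\frac12\le7q$, that is, $y\in7q\,U^\circ$. Finally,
$$U^\circ\subset F+\tfrac4q\operatorname{absconv}S+\tfrac1tB_2^n.\qquad\square$$

## 6. Proof of Theorem 2

Replace $A$ by a symmetric polytope lying between $A$ and $2A$, and do the same for $A'$. This preserves admissibility and changes $\mathcal B=\mathcal B(A,A')$ by a factor of at most $4$. Now $\mathcal B$ is a bounded polytope, with constraints $x\otimes y$ indexed by the vertices of $A^\circ$ and $A'^\circ$. Put
$$t=(\ell\log\ell)^{1/4},\qquad\delta=7q/t,\qquad R=C_*t,$$
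where $C_*$ is an absolute constant specified at the end. Note that $\delta\sqrt\ell\le Ct$.

Apply Lemma 3 to $R\mathcal B$. It gives a finitely supported random pair $(x,y)\in A^\circ\times A'^\circ$ such that, for every compact convex set $D$ of matrices,
$$\mathbb E\,h_D(x\otimes y)\le R\quad\Longrightarrow\quad\gamma(R\mathcal B)\ge\gamma(D).\tag{6}$$
We construct a suitable $D$.

Apply Proposition 6 to $x$ and to $y$ separately, obtaining $(F,S)$ and $(F',S')$. Let $p$ be the nearest-point map onto $F+28\operatorname{absconv}S$, and put $r(a)=a-p(a)$. Both maps are odd and $1$-Lipschitz. Define $p',r'$ in the same way from $(F',S')$. Set
$$X=\{a\in A^\circ:|r(a)|\le\delta\},\qquad Y=\{b\in A'^\circ:|r'(b)|\le\delta\}.$$
Then $(x,y)\in X\times Y$ with probability at least $1-2\ell^{-12}$.

Let $P_F$ and $P_{F'}$ denote orthogonal projections. Define $D$ to be the set of matrices $T$ satisfying:

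* **(a)** $T^*\theta\in8tA'$ for all $\theta\in S$, and $T\theta'\in8tA$ for all $\theta'\in S'$;
* **(b)** $|\langle\theta,T\theta'\rangle|\le16t$ for all $\theta\in S$ and $\theta'\in S'$;
* **(c)** $\|P_FT\|_{HS}\le1$ and $\|TP_{F'}\|_{HS}\le1$;
* **(d)** $|\langle r(a),Tr'(b)\rangle|\le C_3t$ for all $a\in X$ and $b\in Y$;
* **(e)** $|\langle a,Tb\rangle|\le C_3\sqrt\ell$ for all $a\in A^\circ$ and $b\in A'^\circ$.

Each condition defines a closed symmetric convex set, and (e) makes $D$ bounded.

**The Gaussian measure of $D$.** Call $-\log\gamma$ of such a set its cost. By Gaussian correlation, the cost of $D$ is at most the sum of the individual costs.

By (1), the conditions in (a) have total cost at most
$$2ne^{56t^2}\cdot ne^{-64t^2}=2n^2e^{-8t^2}.$$
Each condition in (b) fails with probability at most $2e^{-128t^2}$. Their total cost is at most
$$n^2e^{112t^2}\cdot4e^{-128t^2}=4n^2e^{-16t^2}.$$

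The first condition in (c) holds if $n\dim F$ specified independent Gaussian coordinates all have modulus at most $1/n$. Its cost is thus at most $n\dim F\cdot\log(2n)\le2n^2/\ell$. The same bound holds for the second condition.

By contraction and (2), the sets $r(X),r'(Y)\subset\delta B_2^n$ have width at most $2\sqrt\ell$. Chevet's inequality bounds the expected supremum in (d) by $C\delta\sqrt\ell\le C't$, and the one in (e) by $C\sqrt\ell$. For a large absolute $C_3$, each of (d) and (e) therefore has probability at least $1/2$.

Since $e^{-8t^2}\le1/\ell$, these estimates give
$$\gamma(D)\ge\exp(-Cn^2/\ell).\tag{7}$$

**The support function of $D$.** Let $T\in D$ and $(x,y)\in X\times Y$. Abbreviate $p=p(x)$, $r=r(x)$, $p'=p'(y)$ and $r'=r'(y)$. Then
$$\langle x,Ty\rangle=\langle p,Ty\rangle+\langle x,Tp'\rangle-\langle p,Tp'\rangle+\langle r,Tr'\rangle.$$
Write $p=f+a$ with $f\in F$ and $a\in28\operatorname{absconv}S$. Since $|p|\le|x|\le1$, we have $|f|\le29$. Decompose $p'=f'+a'$ in the same way.

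By (a) and (c), each of the first two terms has modulus at most $29+28\cdot8t$. By (b) and (c),
$$|\langle p,Tp'\rangle|\le|\langle f,Tp'\rangle|+|\langle a,Tf'\rangle|+|\langle a,Ta'\rangle|\le29+28\cdot29+28^2\cdot16t.$$
The last term is controlled by (d). Hence $h_D(x\otimes y)\le C_4t$ on $X\times Y$.

For the remaining pairs we use (e), which yields
$$\mathbb E\,h_D(x\otimes y)\le C_4t+2\ell^{-12}C_3\sqrt\ell\le(C_4+2C_3)t.$$
The constants $C_3$ and $C_4$ do not depend on the law of $(x,y)$, so they do not depend on $C_*$. Take $C_*=C_4+2C_3$. Then (6) and (7) prove the theorem. $\square$

## 7. Proof of Theorem 1

**Reduction to symmetric bodies.** By Stein's bound (see [Sa]), $K$ contains a centrally symmetric convex body of volume at least $2^{-n}|K|$. A translate of $L$ lies in $L-L$. At the cost of a factor $8$, we may therefore assume that both bodies are origin-symmetric.

The volume ratio is unchanged when separate linear maps are applied to $K$ and $L$. By Lemma 4 we may assume that $K$ and $L^\circ$ are admissible and have volume at most $C^n$. Using Bourgain–Milman, we then have
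$$L\subset B_2^n\subset K,\qquad(|K|/|L|)^{1/n}\le Cn.\tag{8}$$

Let $\mathcal B=\mathcal B(K,L^\circ)=\{T:TL\subset K\}$. By Theorem 2, $\gamma(R\mathcal B)\ge e^{-Cn^2/\ell}$ with $R=C(\ell\log\ell)^{1/4}$. It remains to find a matrix of large determinant.

**A matrix close to a multiple of a rotation.** Gaussian concentration, applied to the distance from $R\mathcal B$, gives
$$\mathbb E\operatorname{dist}_{HS}(\mathbf G,R\mathcal B)\le Cn/\sqrt\ell.$$
We now use the Marcus–Pisier comparison argument. In the polar decomposition $\mathbf G=OP$, the orthogonal factor $O$ is independent of $P$. By invariance, $\mathbb EP=\kappa I$ for some $\kappa>0$. Since $\mathbb E\operatorname{tr}P^2=n^2$ and $\mathbb E\operatorname{tr}P^4\le3n^3$, Hölder's inequality gives
$$\sqrt{n/3}\le\kappa\le\sqrt n.$$
We have $\mathbb E[\mathbf G\mid O]=\kappa O$, and the distance to a convex set is a convex function. By Jensen's inequality, there are an orthogonal matrix $O$ and a matrix $T\in R\mathcal B$ with
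$$\|T-\kappa O\|_{HS}^2\le Cn^2/\ell.$$

**The determinant.** If $e$ is a unit right singular vector of $T$ with singular value less than $\kappa/2$, then $|(T-\kappa O)e|\ge\kappa/2$. So $T$ has at most $Cn/\ell$ such singular values.

Write $T=Q(T^*T)^{1/2}$ with $Q$ orthogonal. By (8) we have $Q\in\mathcal B$, and therefore $T+Q\in(R+1)\mathcal B$. The singular values of $T+Q$ are those of $T$ increased by $1$. Since $\kappa^{1/\ell}\le\sqrt e$,
$$|\det(T+Q)|^{1/n}\ge(\kappa/2)^{1-C/\ell}\ge c\sqrt n.$$
The map $(T+Q)/(R+1)$ sends $L$ into $K$. Together with (8), this gives
$$\operatorname{vr}(K,L)\le\frac{R+1}{c\sqrt n}\cdot Cn\le C'\sqrt n\,(\log n\cdot\log\log n)^{1/4}.\qquad\square$$

## 8. What remains open

The exponent $1/4$ comes from balancing two losses. The $ne^{O(t^2)}$ vectors in Proposition 6 cost a factor $t$, and the approximation error costs a factor $\sqrt{\ell\log\ell}/t$. If Proposition 6 held with $\#S\le ne^{Ct^{2a}}$ for some fixed $0<a<1$, the same proof would give the logarithmic exponent $a/(2+2a)+o(1)$. I have not proved such an improvement. Whether $\operatorname{vr}(K,L)\le C\sqrt n$ always holds remains open.
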